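\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Well-posedness of charge transport systems for memristors]{Well-posedness and universal bounds for memristor models with Fermi--Dirac statistics and rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A drift--diffusion--Poisson system for electrons and holes with Fermi--Dirac statistics and for oxygen vacancies with Blakemore statistics is studied in a Lipschitz domain with mixed boundary conditions. Global weak solutions are constructed in every space dimension $d$ for integrable initial densities, which may contain vacuum and saturated regions. The solutions are unique if $d\le2$ or if the data belong to $L^q$ with $q>d/2$. In three dimensions this covers all data of finite free energy, and uniqueness extends to all finite-energy solutions when Lipschitz test functions are dense in the energy space. The densities are bounded by $C(1+t^{-3/2})$, independently of the initial data, and the vacancy density leaves saturation at once, at a linear rate for $L^q$ data with $q>\max\{1,d/2\}$. Both rates are sharp. No elliptic regularity is assumed. The uniqueness proof uses an $L^1$ distance weighted by Newtonian potentials of the two solutions.
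\end{abstract}

\maketitle

\section{Introduction}

The resistance of a memristor depends on the history of the current through it. In oxide devices, this history is stored in the distribution of oxygen vacancies, which move together with electrons and holes in a self-consistent electric field \cite{SBW09}. At high densities, the electrons and holes obey Fermi--Dirac statistics, and the vacancy density is limited by the number of lattice sites.

Herda, J\"ungel, and Portisch \cite{HJP25} analyzed a drift--diffusion model with these two features. They constructed global weak solutions for square integrable data in at most three dimensions. They also proved boundedness on finite time intervals, for bounded data and under a regularity hypothesis on the Poisson equation. In this paper, we extend the existence theorem to integrable data in any dimension, prove uniqueness, and obtain bounds that depend neither on the time interval nor on the initial data. The regularity hypothesis is not needed.

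\subsection{Model equations}

Let $\Omega\subset\R^d$ be a bounded domain. The densities $n$, $p$, $D$ of the electrons, holes, and vacancies and the electric potential $V$ solve
\begin{equation}\label{1.eq}
\begin{aligned}
  \pa_t n &= \diver(n\na g(n)-n\na V), &\qquad
  \pa_t p &= \diver(p\na g(p)+p\na V), \\
  \pa_t D &= \diver(D\na h(D)+D\na V), &
  \lambda^2\Delta V &= n-p-D+A(x).
\end{aligned}
\end{equation}
Here $\lambda$ is the scaled Debye length, $A$ is the acceptor density, and $g$ and $h$ are the inverses of
\[
  \F_{1/2}(y)=\frac{2}{\sqrt\pi}\int_0^\infty\frac{\sqrt s\,ds}{1+e^{s-y}}
  \quad\mbox{and}\quad \F_{-1}(y)=\frac1{1+e^{-y}}.
\]
We put $u=(u_1,u_2,u_3)=(n,p,D)$, $(z_1,z_2,z_3)=(-1,1,1)$, $P_1=P_2=P$, and $P_3=L$, where
\[
  P(s)=\int_0^s rg'(r)dr,\qquad L(s)=-\log(1-s).
\]
Then \eqref{1.eq} becomes
\begin{equation}\label{1.sys}
  \pa_tu_i=\diver F_i,\quad F_i=\na P_i(u_i)+z_iu_i\na V,\qquad
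  -\lambda^2\Delta V=\rho:=p+D-n-A.
\end{equation}
The boundary consists of contacts $\Gamma_D$ and an insulating part $\Gamma_N$. We prescribe
\begin{equation}\label{1.bc}
\begin{aligned}
  &u(0)=u^I=(n^I,p^I,D^I)\ \mbox{in }\Omega, &\quad
  &(n,p,V)=(\bar n,\bar p,\bar V)\ \mbox{on }\Gamma_D,\\
  &F_1\cdot\nu=F_2\cdot\nu=\na V\cdot\nu=0\ \mbox{on }\Gamma_N, &
  &F_3\cdot\nu=0\ \mbox{on }\pa\Omega.
\end{aligned}
\end{equation}

By \cite[Appendix A]{HJP25},
\begin{equation}\label{1.P}
  c(1+s^{2/3})\le P'(s)\le C(1+s^{2/3})\quad\mbox{for }s>0.
\end{equation}
Moreover, $P$ is smooth on $[0,\infty)$. Indeed, $\F_{1/2}(y)=f(e^y)$ with $f$ smooth on $(-1,\infty)$, $f(0)=0$, and $f'>0$, and we have $P'(f(r))=f(r)/(rf'(r))$.

For a convex function $G$, let $G(s|\bar s)=G(s)-G(\bar s)-G'(\bar s)(s-\bar s)$. With $G'=g$ and $H'=h$, the free energy is
\[
  E=\int_\Omega\Big(G(n|\bar n)+G(p|\bar p)+H(D)+D\bar V
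  +\frac{\lambda^2}2|\na(V-\bar V)|^2\Big)dx.
\]

\subsection{Mathematical difficulties}

For integrable data, the free energy may be infinite, and we do not know that the fluxes are integrable up to $t=0$. The existence proof therefore cannot start from the energy inequality.

The main difficulty concerns uniqueness. Since the diffusion is nonlinear, it is natural to compare two solutions $u$ and $\hat u$ in $L^1(\Omega)$. This leaves the terms
\begin{equation}\label{1.bad}
  \int_\Omega|\na\hat u_i||\na(V-\hat V)|dx.
\end{equation}
For general mixed boundary conditions, only $L^2$ bounds for $\na\hat u_i$ are available, and for $d\ge3$ the $L^1$ distance of the densities is far from controlling $\na(V-\hat V)$ in $L^2$. In addition, none of the diffusion coefficients is bounded near $t=0$, because $n^I$ and $p^I$ may be unbounded and $D^I$ may equal one on a large set.

\subsection{State of the art and key ideas}

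Memristor drift--diffusion models are surveyed in \cite{Jue26}. For Boltzmann statistics, global weak solutions were constructed in \cite{JJZ23}. J\"ungel and Nguyen \cite{JuNg26} proved uniqueness for that model in two dimensions, for data bounded above and away from zero, as well as time-uniform bounds when the boundary data approach equilibrium. Their extension to three dimensions is conditional. For power-law diffusion, existence, boundedness, and weak--strong uniqueness were shown in \cite{JuVe24} under elliptic regularity assumptions.

For Fermi--Dirac statistics without vacancies, Gajewski and Gr\"oger \cite{GaGr89} obtained bounded solutions and proved uniqueness under additional smoothness assumptions on the solutions; see \cite{GaSk03} for a related one-species system. The results closest to ours, apart from \cite{HJP25}, concern a two-dimensional model for perovskite solar cells with the same statistics, which also includes heterostructures and recombination. Abdel, Glitzky, and Liero \cite{AGL25} showed that densities which are initially bounded and separated from vacuum and saturation keep these properties on finite time intervals. Glitzky and Liero \cite{GlLi24} proved uniqueness if, in addition, the data lie in $W^{1,r}(\Omega)$ with $r>2$.

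Our upper bounds start from the monotonicity of the electron--hole drift used in \cite{GaGr89}. As in \cite{AGL25}, it remains useful in the presence of vacancies, since $D-A$ acts as a bounded doping profile. The growth \eqref{1.P} then gives a universal bound of the kind known for the porous-medium equation \cite{Vaz07}. To separate $D$ from one, we apply a De Giorgi iteration to $h(D)+V+\log t$.

The main new idea is the treatment of \eqref{1.bad}. Let $w=\sum_i|u_i-\hat u_i|$ and $y=\int_\Omega w\,dx$, and let $\NN$ be a positive Green operator of the Neumann Laplacian. An elementary estimate bounds $\int_\Omega|\na(V-\hat V)|^2/\NN w\,dx$ by a multiple of $y\log(1/y)$ for small $y$. It remains to control
\[
  \int_\Omega|\na\hat u_i|^2\NN w\,dx=\int_\Omega w\,\NN(|\na\hat u_i|^2)dx.
\]
This term appears with a good sign when we differentiate $\int_\Omega w\,\NN\eta(\hat u_i)dx$ in time, where $\eta$ is convex. We therefore weight the $L^1$ distance by potentials of this type, combined in such a way that the drift and the singular diffusion are absorbed as well. Solution-dependent weights go back to the $L^1$ theory of conservation laws \cite{BLY99}, and the final logarithmic Gronwall argument is that of Yudovich \cite{Yud63}.

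\subsection{Main results}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\int f$ for $\int_\Omega f\,dx$, $f_\Omega$ for the mean value of $f$, and $s_+=\max\{s,0\}$. The space $H_D^1$ consists of the functions in $H^1=H^1(\Omega)$ whose trace vanishes on $\Gamma_D$. We set $X_1=X_2=H^1_D$, $X_3=H^1$, $(\bar u_1,\bar u_2)=(\bar n,\bar p)$, and $M=1+\|\bar n\|_\infty+\|\bar p\|_\infty$. Our assumptions are as follows.

\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain, $\Gamma_D\subset\pa\Omega$ is closed and has positive surface measure, and $\Gamma_N=\pa\Omega\setminus\Gamma_D$.
\item[(A2)] Data: $\lambda>0$, $A\in L^\infty(\Omega)$, and $0<m<1$.
\item[(A3)] Boundary data: $\bar n,\bar p,\bar V\in W^{1,\infty}(\Omega)$ and $\bar n,\bar p\ge0$.
\item[(A4)] Initial data: $0\le n^I,p^I\in L^1(\Omega)$, $0\le D^I\le1$, and $D^I_\Omega\le m$.
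\end{itemize}
Unless stated otherwise, constants $c,C>0$ depend only on the quantities in (A1)--(A3).

A \emph{weak solution} on $[0,T)$, where $T\le\infty$, consists of $u\in C^0([0,T);L^1(\Omega))^3$ and $V$ with the following properties. We have $u(0)=u^I$ and $n,p\ge0$, $0\le D<1$ a.e. For every compact interval $I\subset(0,T)$,
\[
  n,p\in L^\infty(\Omega\times I),\quad
  n-\bar n,\ p-\bar p,\ V-\bar V\in L^2(I;H_D^1),\quad L(D)\in L^2(I;H^1).
\]
Finally, $\pa_tu_i\in L^2(I;X_i')$ and, for a.e.\ $t$,
\[
  \langle\pa_tu_i,\phi\rangle=-\int F_i\cdot\na\phi\quad(\phi\in X_i),\qquad
  \lambda^2\int\na V\cdot\na\phi=\int\rho\phi\quad(\phi\in H^1_D).
\]
The initial energy $E^I$ is finite if $n^I,p^I\in L^{5/3}(\Omega)$ and $n^I-p^I\in(H_D^1)'$. The second condition follows from the first one when $d\le10$.

\begin{theorem}[Global existence]\label{thm.ex}
Under Assumptions (A1)--(A4), problem \eqref{1.sys}--\eqref{1.bc} has a weak solution on $[0,\infty)$. If $\bar n,\bar p$ are bounded away from zero and $E^I<\infty$, the solution can be chosen such that for all $t>0$,
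\begin{equation}\label{1.E}
  E(t)+\frac12\sum_{i=1}^3\int_0^t\!\!\int\frac{|F_i|^2}{u_i}
  \le E^I+\frac\Lambda4\int_0^t\!\!\int(n+p),
\end{equation}
where $\Lambda=2\|\na(g(\bar n)-\bar V)\|_\infty^2+2\|\na(g(\bar p)+\bar V)\|_\infty^2$.
\end{theorem}

Note that $F_i=0$ a.e.\ on $\{u_i=0\}$, where we set $|F_i|^2/u_i=0$.

\begin{theorem}[Uniqueness and stability]\label{thm.uni}
Let (A1)--(A3) hold. Let $q=1$ if $d\le2$ and $d/2<q<\infty$ if $d\ge3$. For all $R,T\in(0,\infty)$, there exist $C,\vartheta>0$ with the following property. If $u$ and $\hat u$ are weak solutions on $[0,T)$ whose initial data satisfy (A4) and are bounded by $R$ in $L^q(\Omega)$, then
\[
  \|u(t)-\hat u(t)\|_1\le C\|u^I-\hat u^I\|_1^{\vartheta}\quad\mbox{for }0\le t<T.
\]
\end{theorem}

The solutions of \cite[Theorem 1]{HJP25} are a priori less regular than our weak solutions. They belong to the following class. We call $(u,V)$ a \emph{finite-energy solution} on $(0,T)$, $T<\infty$, if
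\begin{itemize}
\item $0\le n,p\in L^\infty(0,T;L^{5/3}(\Omega))$, $0\le D<1$ a.e., and $V-\bar V\in L^\infty(0,T;H_D^1)$;
\item for a.e.\ $t$, we have $u_i(t)\in W^{1,1}(\Omega)$ and $(n,p)(t)=(\bar n,\bar p)$ on $\Gamma_D$;
\item the fluxes $F_i=P_i'(u_i)\na u_i+z_iu_i\na V$ satisfy $|F_i|^2/u_i\in L^1(\Omega\times(0,T))$;
\item for a.e.\ $t$, the Poisson equation holds for all Lipschitz test functions in $H^1_D$, and $\int(u_i(t)-u_i^I)\phi=-\int_0^t\!\int F_i\cdot\na\phi$ for all Lipschitz functions $\phi\in X_i$.
\end{itemize}
This notion is meaningful only under the condition
\begin{itemize}
\item[(D)] The Lipschitz functions in $H_D^1$ are dense in $H_D^1$.
\end{itemize}
If (D) fails, Lipschitz test functions do not even determine the solution of the Poisson equation. The condition holds, for instance, if $\Gamma_D$ and $\Gamma_N$ are separated by a Lipschitz interface, whatever the angle between them. It is used only in the next theorem.

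\begin{theorem}[Uniqueness in the energy class]\label{thm.fe}
Let (A1)--(A4) and (D) hold. Then every finite-energy solution is a weak solution. In particular, if $d\le3$, there is at most one finite-energy solution.
\end{theorem}

\begin{theorem}[Boundedness and separation]\label{thm.bound}
Let (A1)--(A4) hold, and let $(u,V)$ be any weak solution on $[0,T)$, $T\le\infty$.
\begin{itemize}
\item[(i)] With constants that are independent of $u^I$ and $T$,
\begin{equation}\label{1.univ}
  \|n(t)\|_\infty+\|p(t)\|_\infty+\|V(t)\|_\infty\le C(1+t^{-3/2}),
\end{equation}
and $D(t)\le1-c(\tau)$ for $t\ge\tau>0$.
\item[(ii)] Let $\|n^I\|_q+\|p^I\|_q\le R$, where $1\le q\le\infty$. Then \eqref{1.univ} holds with $C=C(q,R)$ and with the exponent $3/2$ replaced by
\begin{equation}\label{1.gamma}
  \gamma=\frac{3d}{6q+2d}.
\end{equation}
If $q>\max\{1,d/2\}$, then also
\begin{equation}\label{1.sep}
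  1-D(t)\ge c(q,R)\min\{t,1\}.
\end{equation}
\item[(iii)] The rates in \eqref{1.univ} and \eqref{1.sep} are sharp. If $\bar n,\bar p$ are bounded away from zero, then for every small $t$ there is a solution with $\|n(t)+p(t)\|_\infty\ge ct^{-3/2}$. If $D^I=1$ on a ball in the situation of \eqref{1.sep}, then $\|D(t)\|_\infty\ge1-Ct$ for small $t$, where $C$ depends also on $q$, $R$, and the ball.
\end{itemize}
\end{theorem}

For $q=\infty$, part (ii) gives the boundedness statement of \cite[Theorem 2]{HJP25} without the hypothesis of $W^{1,r}$ regularity, $r>3$, for the Poisson problem. It holds in any dimension and uniformly in time, for any applied voltage.

\begin{remark}[Limitations]\rm
For $d\ge3$, we do not know whether uniqueness holds for data that belong only to $L^q(\Omega)$ with $q\le d/2$. The potentials in our weight may then be unbounded as $t\to0$. Moreover, in contrast to the existence proof of \cite{HJP25}, our upper bounds use that there are only two unbounded species and that they have opposite charges.
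\qed\end{remark}

Theorems \ref{thm.ex}--\ref{thm.bound} are proved in Sections \ref{sec.ex}--\ref{sec.bound}. Appendix \ref{sec.pot} introduces the Green operators $\K$ and $\NN$ of the mixed and the Neumann problem and contains the elliptic estimates. Appendix \ref{sec.test} contains a lemma on admissible test functions.

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We first solve a truncated problem with bounded data and show that the truncation is inactive. General data are then treated by approximation.

Three standard facts are used repeatedly. First, all chain rules for $\langle\pa_tu_i,\cdot\rangle$ below follow by mollification in time. Second, if $E_j\ge0$, $b>1$, and $\nu>0$, then by induction
\begin{equation}\label{2.iter}
  E_{j+1}\le Kb^jE_j^{1+\nu}\ \mbox{ and }\ E_0\le K^{-1/\nu}b^{-1/\nu^2}
  \quad\mbox{imply that}\quad E_j\le b^{-j/\nu}E_0\to0.
\end{equation}
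Third, the vacancy mass is conserved, so the set $\{D(t)\le(1+m)/2\}$ has measure at least $|\Omega|(1-m)/(1+m)$. As in \cite{CCFG21,HJP25}, this gives
\begin{equation}\label{2.poin}
  \|\phi\|_{H^1}\le C\|\na\phi\|_2\quad\mbox{if $\phi\in H^1$ vanishes on }\{D(t)\le(1+m)/2\}.
\end{equation}

\subsection{Approximate problem}

For $0<\eps<1/2$, we define
\begin{align*}
  b_1(s)=b_2(s)&=\min\{s_+,1/\eps\}, & a_1(s)=a_2(s)&=P'(b_1(s)),\\
  b_3(s)&=\big(\min\{s,(1-\eps)(1-s)/\eps\}\big)_+, & a_3(s)&=L'(\min\{s_+,1-\eps\}).
\end{align*}
The truncated problem is \eqref{1.sys}--\eqref{1.bc} with $F_i=a_i(u_i)\na u_i+z_ib_i(u_i)\na V$. These are the original fluxes wherever $0\le n,p\le1/\eps$ and $0\le D\le1-\eps$.

\begin{lemma}\label{lem.approx}
Let $T<\infty$ and $n^I,p^I\in L^\infty(\Omega)$. The truncated problem has a solution with $u_i\in L^2(0,T;H^1)$ and $\pa_tu_i\in L^2(0,T;X_i')$. Every such solution satisfies $n,p\ge0$ and $0\le D\le1$.
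\end{lemma}

\begin{proof}
Given $u^*\in L^2(\Omega\times(0,T))^3$, we compute $V$ from $u^*$ and solve the linear equations with the fluxes $a_i(u_i^*)\na u_i+z_ib_i(u_i^*)\na V$. The coefficients are bounded and $a_i\ge c$. The test functions $n-\bar n$, $p-\bar p$, and $D$ give
\[
  \|u(t)\|_2^2+\int_0^t\|\na u\|_2^2\le K\Big(1+\int_0^t\|u^*\|_2^2\Big),
\]
with $K$ independent of $u^*$. Hence the map $u^*\mapsto u$ preserves the closed convex set defined by $\int_0^t\|u^*\|_2^2\le e^{2Kt}$ for all $t\le T$. It is compact by the Aubin--Lions lemma, and it is continuous since the linear problems are uniquely solvable. Schauder's theorem gives a fixed point. The pointwise bounds follow with the test functions $(-u_i)_+$ and $(D-1)_+$, because $b_i=0$ on the corresponding sets.
\end{proof}

\subsection{Upper bounds for $n$ and $p$}

Let $\B$ be the set of convex functions $\beta\in C^2([0,\infty))$ such that $\beta=0$ on $[0,M]$ and $\beta''$ has compact support. We set
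\[
  \Psi_\beta(s)=s\beta'(s)-\beta(s)=\int_0^sr\beta''(r)dr,\qquad
  C_0=\lambda^{-2}(1+\|A\|_\infty).
\]
Sums over $v$ run through $v=n,p$.

\begin{lemma}\label{lem.conv}
Every weak solution satisfies, for all $\beta\in\B$ and $1\le q\le\infty$,
\begin{gather}
  \sum_v\Big(\frac d{dt}\int\beta(v)+\int\beta''(v)P'(v)|\na v|^2\Big)
  \le C_0\sum_v\int\Psi_\beta(v), \label{2.conv}\\
  \|n(t)\|_q+\|p(t)\|_q\le Ce^{C_0t}(1+\|n^I\|_q+\|p^I\|_q). \label{2.Lq}
\end{gather}
Estimate \eqref{2.Lq} also holds for the truncated problem, uniformly in $\eps$.
\end{lemma}

\begin{proof}
We use the test functions $\beta'(n),\beta'(p)\in H_D^1$. By the Poisson equation, the drift terms add up to
\[
  \int\na(\Psi_\beta(n)-\Psi_\beta(p))\cdot\na V
  =\lambda^{-2}\int(\Psi_\beta(n)-\Psi_\beta(p))(p-n+D-A).
\]
Since $\Psi_\beta$ is nonnegative and nondecreasing, \eqref{2.conv} follows.

We repeat this computation with $\beta_t(s)=e^{C_0t}\beta(e^{-C_0t}s)$. As $\pa_t\beta_t=-C_0\Psi_{\beta_t}$, the function $t\mapsto\sum_v\int\beta_t(v(t))$ is nonincreasing. It is continuous at $t=0$, since $\beta$ is Lipschitz continuous. Thus
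\[
  \sum_v\int\beta(e^{-C_0t}v(t))\le\sum_v\int\beta(v^I).
\]
By approximation from below, this extends to all convex $\beta\ge0$ that vanish on $[0,M]$. We obtain \eqref{2.Lq} from $\beta(s)=(s-M)_+^q$ if $q<\infty$ and from $\beta(s)=(s-M-\|n^I\|_\infty-\|p^I\|_\infty)_+$ if $q=\infty$. For the truncated problem, $\Psi_\beta$ is replaced in the drift terms by $\int_0^sb_1\beta''dr$, which is nondecreasing and at most $\Psi_\beta(s)$. The argument is then the same.
\end{proof}

We set $\M(t)=1+\|n(t)\|_\infty+\|p(t)\|_\infty$. The next lemma does not assume that $\M$ is finite, which will matter in Section \ref{sec.fe}.

\begin{lemma}[Smoothing]\label{lem.smooth}
Let $n,p\ge0$ with $n-\bar n,p-\bar p\in L^2_{\rm loc}(0,T;H_D^1)$ satisfy \eqref{2.conv} in the sense of distributions on $(0,T)$ for all $\beta\in\B$. Then $\M(t)\le C\min\{t,1\}^{-3/2}$ for a.e.\ $t$. If also $\|n(t)\|_q+\|p(t)\|_q\le R$ for $t\le1$, where $1\le q<\infty$, then $\M(t)\le C(q,R)\min\{t,1\}^{-\gamma}$ with $\gamma$ from \eqref{1.gamma}.
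\end{lemma}

\begin{proof}
By monotone convergence, \eqref{2.conv} holds for $\beta(s)=(s-k)_+^2$ with $k\ge M$. In this case, $\Psi_\beta(s)=(s^2-k^2)_+$.

\emph{Step 1: $L^2$ bound.} Let $Y=\sum_v\int(v-M)_+^2$. By \eqref{1.P} and the Poincar\'e and H\"older inequalities,
\[
  \sum_v\int_{\{v>M\}}P'(v)|\na v|^2\ge c\sum_v\int|\na(v-M)_+^{4/3}|^2\ge cY^{4/3}.
\]
Hence $Y'+cY^{4/3}\le C(1+Y)$. Comparison with a supersolution that blows up at the initial time yields
\begin{equation}\label{2.Y}
  Y(t)\le C(1+t^{-3}).
\end{equation}

\emph{Step 2: De Giorgi iteration.} Fix $t<T$, $\tau=\min\{t,1\}/2$, and $k\ge2M$. We set $k_j=k(1-2^{-j-1})$, $k_j'=(k_j+k_{j+1})/2$, and
\[
  I_j=\big(t-\tfrac\tau2(1+2^{-j}),t\big),\qquad E_j=\sum_v\int_{I_j}\!\int(v-k_j)_+^2.
\]
We have $(s^2-k_j'^2)_+\le C4^j(s-k_j)_+^2$, and $P'(s)\ge ck^{2/3}$ for $s\ge k_j'$. Therefore, \eqref{2.conv} and a cutoff in time show that $v_j=(v-k_j')_+$ satisfies
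\[
  \esssup_{I_{j+1}}\|v_j\|_2^2+k^{2/3}\int_{I_{j+1}}\|\na v_j\|_2^2\le C4^jE_j/\tau.
\]
The Gagliardo--Nirenberg inequality $\int v_j^{2+4/d}\le C\|\na v_j\|_2^2\|v_j\|_2^{4/d}$, valid in $H_D^1$, gives
\[
  E_{j+1}\le\Big(\frac{2^{j+3}}k\Big)^{4/d}\sum_v\int_{I_{j+1}}\!\int v_j^{2+4/d}
  \le C^{j+1}k^{-4/d-2/3}(E_j/\tau)^{1+2/d}.
\]
By \eqref{2.iter}, we have $n,p\le k$ a.e.\ in $\Omega\times(t-\tau/2,t)$ provided that
\begin{equation}\label{2.DG}
  \esssup_{(t-\tau,t)}\sum_v\int(v-k/2)_+^2\le ck^{2+d/3}\tau^{d/2}.
\end{equation}
In view of \eqref{2.Y}, this holds for $k=C\tau^{-3/2}$, which proves the first claim.

\emph{Step 3: $L^q$ bounds.} It suffices to consider $t<T_1:=\min\{1,T\}$. If $q\ge2$, the left-hand side of \eqref{2.DG} is at most $Ck^{2-q}$. Since $\gamma(q+d/3)=d/2$, we may take $k=C\tau^{-\gamma}$.

If $q<2$, the left-hand side is at most $C\esssup_{(t/2,t)}\M^{2-q}$. Then $Z(t)=1+\esssup_{t<s<T_1}s^\gamma\M(s)$ satisfies $Z(t)\le CZ(t/2)^a$ with $a=(2-q)/(2+d/3)<1$. Consequently,
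\[
  Z(t)\le C^{1/(1-a)}Z(2^{-j}t)^{a^j}.
\]
The last factor tends to one as $j\to\infty$, because $Z(s)\le Cs^{-3/2}$ by the first claim.
\end{proof}

Lemmas \ref{lem.conv} and \ref{lem.smooth} show that a weak solution with $\|n^I\|_q+\|p^I\|_q\le R$ satisfies
\begin{equation}\label{2.all}
  \|n(t)\|_q+\|p(t)\|_q\le C(q,R),\qquad \M(t)\le C(q,R)\min\{t,1\}^{-\gamma}
\end{equation}
for all $0<t<T$. Observe that $\gamma<3/5$ if $q>d/2$.

\subsection{Separation from saturation}

\begin{lemma}\label{lem.sep}
Let $T<\infty$, $n^I,p^I\in L^\infty(\Omega)$, $\|D^I\|_\infty<1$, and $\|n^I\|_q+\|p^I\|_q\le R$ with $\max\{1,d/2\}<q<\infty$. If $\eps$ is sufficiently small, depending on $T$ and $u^I$, then every solution of the truncated problem satisfies $n,p\le1/\eps$ and $D\le1-\eps$. It is therefore a weak solution. Moreover, \eqref{1.sep} holds.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $q$ and $R$, but not otherwise on $u^I$, $T$, or $\eps$. By \eqref{2.Lq}, $\M$ is bounded on $(0,T)$ independently of $\eps$. Thus $n,p\le1/\eps$ for small $\eps$. Then \eqref{2.all} holds, as its proof uses only the equations for $n$, $p$, $V$ and the bound $0\le D\le1$. In particular, $|V|\le C$ by Lemma \ref{lem.field}.

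We choose $\delta\in(0,1)$, independent of $\eps$, such that $D^I\le1-\delta$ and $\delta\M^{5/3}\le1$ on $(0,T)$. We set
\[
  \theta(t)=\min\{t+\delta,1\},\quad L_\eps(s)=\int_0^sa_3(r)dr,\quad
  Q=\esssup_{0<t<T}\theta(t)\|L_\eps(D(t))\|_\infty.
\]
Then $Q\le1+\log(1/\eps)$ and, since $\gamma<3/5$, $\theta\M^{5/3}\le C$.

\emph{Step 1: Estimate of $\pa_tV$.} We have $\pa_tV\in L^2(0,T;H_D^1)$ and
\[
  \lambda^2\int f\pa_tV=-\sum_iz_i\int F_i\cdot\na\K f\quad\mbox{for }f\in L^\infty(\Omega).
\]
By \eqref{a.meas}, the diffusion terms are bounded by $C(\M^{5/3}+\|L_\eps(D)\|_\infty)\|f\|_1$. Let $\psi=\NN|f|$ and $1<r<\infty$. By Lemmas \ref{lem.log} and \ref{lem.field}, the drift terms are bounded by
\[
  C\M\Big(\int\psi|\na V|^2\Big)^{1/2}\Big(\int\frac{|\na\K f|^2}\psi\Big)^{1/2}
  \le C(r)\M\|f\|_{r/(r-1)}.
\]
We infer by duality that
\begin{equation}\label{2.Vt}
  \theta\|\pa_tV\|_r\le C(r)(1+Q)\quad\mbox{for a.e. }t.
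\end{equation}

\emph{Step 2: Level-set inequality.} Let $e^{k_0}=K(1+Q)$, where $K$ is a large constant to be fixed below. For $k_0\le k\le k_0+1$, we put $\sigma=V+\log\theta-k$, $\chi(r)=\min\{r_+,1\}$, and
\[
  \phi_k=\chi(h(D)+\sigma),\qquad \Phi(D,\sigma)=\int_0^D\chi(h(s)+\sigma)ds.
\]
Both $\phi_k=\pa_D\Phi$ and $\pa_\sigma\Phi$ are Lipschitz functions of $(D,\sigma)$ for bounded $\sigma$.

For large $K$, we have $e^\sigma\le\theta(1-m)/2$. Since $1-D\le e^\sigma$ on $\{\phi_k>0\}$, the function $\phi_k$ vanishes at $t=0$ and on $\{D\le(1+m)/2\}$. On $\{0<\phi_k<1\}$, we have
\[
  1-D\ge ce^\sigma\ge\frac{c\delta}{K(2+\log(1/\eps))}\ge\eps
\]
if $\eps$ is small. On this set, therefore, $F_3=D\na\phi_k$ and $D\ge1/2$.

We substitute $r=h(s)+\sigma$ and use $\frac14e^{\sigma-r}\le\F_{-1}'(r-\sigma)\le e^{\sigma-r}$ for $r\ge0$. This gives
\begin{equation}\label{2.Phi}
  c\theta e^{-k}\phi_k^2\le\Phi\le C\theta e^{-k}\phi_k^2,\qquad
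  0\le\pa_\sigma\Phi=\int_0^{\phi_k}\F_{-1}'(r-\sigma)dr\le C\theta e^{-k}\phi_k.
\end{equation}
The test function $\phi_k$ in the equation for $D$ now yields
\begin{equation}\label{2.level}
  \frac d{dt}\int\Phi+\frac12\|\na\phi_k\|_2^2\le\int\pa_\sigma\Phi\,\pa_t\sigma
  \le Ce^{-k_0}\int(1+\theta|\pa_tV|)\phi_k.
\end{equation}

\emph{Step 3: Iteration.} Let $\mu(k)=\esssup_t|\{\phi_k(t)>0\}|$. We fix $r_*>2$ with $H^1\hookrightarrow L^{r_*}(\Omega)$ and then $r<\infty$ such that $1+\nu:=2(1-1/r-1/r_*)>1$. By H\"older's inequality, \eqref{2.poin}, and \eqref{2.Vt}, the right-hand side of \eqref{2.level} is at most $CK^{-1}\mu(k)^{(1+\nu)/2}\|\na\phi_k\|_2$. Hence
\[
  \frac d{dt}\int\Phi+c\int\phi_k^2\le CK^{-2}\mu(k)^{1+\nu}.
\]
By \eqref{2.Phi}, the integral $\int\Phi$ cannot increase while it exceeds $C\theta e^{-k}K^{-2}\mu(k)^{1+\nu}$. This threshold is nondecreasing in $t$, and $\int\Phi=0$ at $t=0$, so it is never exceeded. Thus $\int\phi_k^2\le CK^{-2}\mu(k)^{1+\nu}$ for all $t$, and
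\[
  (k'-k)^2\mu(k')\le CK^{-2}\mu(k)^{1+\nu}\quad\mbox{for }k_0\le k<k'\le k_0+1.
\]
We apply \eqref{2.iter} to $\mu(k_0+1-2^{-j})$. Since $\mu\le|\Omega|$, we find that $\mu(k_0+1)=0$ if $K=K(q,R)$ is large enough. This means that
\[
  1-D\ge\frac{c\theta}{1+Q}.
\]
For small $\eps$, the right-hand side is at least $\eps$. Then $L_\eps(D)=L(D)\le\log(C(1+Q)/\theta)$, which implies that $Q\le C+\log(1+Q)$. Hence $Q\le C$, and \eqref{1.sep} follows.
\end{proof}

\subsection{Attainment of the initial data}

Let $S\in C^2(\R)$ be convex with $S(0)=S'(0)=0$, $|S'|\le1$, and $S''$ compactly supported. We set $S_\delta(r)=\delta S(r/\delta)$. For suitable $S$, these functions approximate $|r|$, $r_+$, or $(-r)_+$ as $\delta\to0$. The next lemma is the usual computation behind Kato's inequality, arranged so that the singularity of $L$ plays no role.

\begin{lemma}\label{lem.kato}
Let $I$ be a bounded interval, let $v,\hat v$ be bounded, and let $P_i(v)$, $P_i(\hat v)$, $V\in L^2(I;H^1)$. Then the negative part of
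\[
  S_\delta''(v-\hat v)\na(v-\hat v)\cdot\big(\na(P_i(v)-P_i(\hat v))+z_i(v-\hat v)\na V\big)
\]
tends to zero in $L^1(\Omega\times I)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The function $\varkappa=1/P_i'$ is bounded and Lipschitz continuous on the range of $v$ and $\hat v$; for $i=3$, it equals $1-s$. We have
\[
  \na(v-\hat v)=\varkappa(v)\na(P_i(v)-P_i(\hat v))+(\varkappa(v)-\varkappa(\hat v))\na P_i(\hat v).
\]
Hence the expression is bounded below by $-|v-\hat v|S_\delta''(v-\hat v)$ times a fixed integrable function. Since $|r|S_\delta''(r)$ is uniformly bounded and tends to zero for every $r$, dominated convergence applies.
\end{proof}

\begin{lemma}\label{lem.trace}
Let $(u,V)$ have the properties of a weak solution for $t>0$, and let $\|n(t)\|_1+\|p(t)\|_1\le R$. Let $\varphi\ge0$ be smooth, with $\varphi<1$ if $i=3$. Then, for $0<s<t$,
\begin{equation}\label{2.trace}
\begin{aligned}
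  \int(\varphi-u_i)_+\Big|_s^t&\le C(\varphi,R)(t-s)&&\mbox{if }\varphi\in C_c^\infty(\Omega),\\
  \int(u_i-\varphi)_+\Big|_s^t&\le C(\varphi,R)(t-s)&&\mbox{if }\varphi-M\in C_c^\infty(\Omega),\ i=1,2.
\end{aligned}
\end{equation}
If \eqref{2.trace} also holds for $s=0$ with $u(0)=u^I$, and if $D(t)_\Omega=D^I_\Omega$, then $u(t)\to u^I$ in $L^1(\Omega)$ as $t\to0$.
\end{lemma}

\begin{proof}
We use the test function $\phi=S_\delta'(u_i-\varphi)$, where $S_\delta$ approximates $(-r)_+$ in the first case and $r_+$ in the second case. In both cases, $\phi\in H_D^1$. We subtract $\na P_i(\varphi)+z_i\varphi\na V$ from $F_i$ and apply Lemma \ref{lem.kato} to the difference. The subtracted part contributes
\[
  \int(\na P_i(\varphi)+z_i\varphi\na V)\cdot\na\phi
  =\int\phi\big(-\Delta P_i(\varphi)-z_i\na\varphi\cdot\na V+z_i\lambda^{-2}\varphi\rho\big).
\]
This is bounded by $C(\varphi,R)$, since $\|\na V\|_1\le C(1+R)$ by \eqref{a.L1}. The limit $\delta\to0$ gives \eqref{2.trace}.

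If $s=0$ is allowed, the first inequality implies that $\limsup_{t\to0}\int(u_i^I-u_i(t))_+\le2\|u_i^I-\varphi\|_1$. The second one gives the same bound for $\int(u_i(t)-u_i^I)_+$ when $i=1,2$. In either class, $\varphi$ can be chosen arbitrarily close to $u_i^I$ in $L^1(\Omega)$. For $i=3$, the missing bound follows from mass conservation.
\end{proof}

\subsection{Limit in the initial data}\label{sec.lim}

Let $e^{t\Delta}$ be the heat semigroup with form domain $H_D^1$. It preserves positivity, maps $L^1(\Omega)$ into $L^\infty(\Omega)$, and is strongly continuous and contractive on $L^r(\Omega)$ for $1\le r<\infty$ \cite[Chaps.~4 and 6]{Ouh05}. By the spectral theorem, it is also strongly continuous on $(H_D^1)'$. Lemmas \ref{lem.approx} and \ref{lem.sep} provide weak solutions $(u^j,V^j)$ on $[0,j)$ with the initial data
\[
  e^{\Delta/j}n^I,\qquad e^{\Delta/j}p^I,\qquad\min\{D^I,1-1/j\}.
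\]

Let $\tau>0$. By Lemma \ref{lem.smooth}, $n^j,p^j\le C(\tau)$ for $t\ge\tau/2$. The function $u^j$ solves the truncated problem for all sufficiently small $\eps$. We may therefore apply Lemma \ref{lem.sep} with initial time $\tau/2$, which gives $D^j\le1-c(\tau)$ for $t\ge\tau$, uniformly in $j$. The test functions $n^j-\bar n$, $p^j-\bar p$, and $D^j$ then bound $u_i^j$ in $L^2(\tau,T;H^1)$ and $\pa_tu_i^j$ in $L^2(\tau,T;X_i')$ for every $T<\infty$.

By the Aubin--Lions lemma and a diagonal argument, a subsequence of $(u^j)$ converges a.e., strongly in $L^2(\Omega\times(\tau,T))$, and weakly in $L^2(\tau,T;H^1)$ for all $0<\tau<T<\infty$. The potentials converge strongly in $L^2(\tau,T;H^1)$, and the fluxes converge weakly in $L^2$ to the fluxes of the limit $(u,V)$. Hence $(u,V)$ has the properties of a weak solution for $t>0$.

By \eqref{2.Lq}, the functions $u^j$ satisfy \eqref{2.trace} for $s=0$ and $t\le1$ with a uniform constant. These inequalities and the conservation of the vacancy mass pass to the limit. Lemma \ref{lem.trace} shows that $u(t)\to u^I$ in $L^1(\Omega)$. Thus $(u,V)$ is a global weak solution.

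For later use, we note that this solution satisfies \eqref{1.sep} if $\|n^I\|_q+\|p^I\|_q\le R$ with $q>\max\{1,d/2\}$, because every $u^j$ does.

\subsection{Energy inequality}

We first consider $u=u^j$ and regularize the chemical potentials as in \cite{HJP25}. Let $g_{i,\delta}'(s)=P_i'(s)/(s+\delta)$, normalized such that $g_{i,\delta}$ agrees at $s=1/2$ with $g$ for $i=1,2$ and with $h$ for $i=3$. We use the test functions
\[
  g_{i,\delta}(u_i)-g_{i,\delta}(\bar u_i)+z_i(V-\bar V)\quad(i=1,2),\qquad g_{3,\delta}(D)+V,
\]
together with the identities
\[
  \na(g_{i,\delta}(u_i)+z_iV)=\frac{F_i+\delta z_i\na V}{u_i+\delta},\qquad
  \sum_iz_i\langle\pa_tu_i,V-\bar V\rangle=\frac{\lambda^2}2\frac d{dt}\|\na(V-\bar V)\|_2^2.
\]
The terms $\delta F_i\cdot\na V/(u_i+\delta)$ tend to zero in $L^1$ as $\delta\to0$, by dominated convergence. Using monotone convergence for $|F_i|^2/(u_i+\delta)$, we arrive at
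\[
  E(t)+\sum_i\int_0^t\!\!\int\frac{|F_i|^2}{u_i}
  =E(0)+\sum_{i=1}^2\int_0^t\!\!\int F_i\cdot\na(g(\bar u_i)+z_i\bar V).
\]
Young's inequality gives \eqref{1.E} for $u^j$.

As $j\to\infty$, the initial energies converge to $E^I$ by the choice of the data, and the energies converge for a.e.\ $t>0$. The last integral in \eqref{1.E} converges by \eqref{2.Lq} and dominated convergence. The dissipation is lower semicontinuous, since $(F,s)\mapsto|F|^2/s$ is convex. This proves \eqref{1.E} for a.e.\ $t$, and then for all $t>0$ by continuity. The proof of Theorem \ref{thm.ex} is complete.

\section{Proof of Theorem \ref{thm.uni}}\label{sec.uni}

In this section, constants may depend on $q$, $R$, and $T$. By \eqref{2.all}, all densities of both solutions are bounded by $N(t):=Ct^{-\gamma}\ge1$. We set
\[
  w_i=|u_i-\hat u_i|,\quad W_i=|P_i(u_i)-P_i(\hat u_i)|,\quad w=\sum_iw_i,\quad
  y=\int w,\quad\Theta=y\log\Big(e+\frac Ny\Big),
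\]
with $\Theta=0$ if $y=0$. We will show that for $0<s<t<T$,
\begin{equation}\label{3.goal}
  y(t)\le Cy(s)+C\int_s^tk\Theta,\quad\mbox{where }k\log(e+N)\in L^1(0,T).
\end{equation}
This implies the theorem. Indeed, $\Theta\le C\log(e+N)\,y\log(e+1/y)$. We let $s\to0$ and apply Osgood's lemma to obtain
\[
  \int_{a}^{y(t)}\frac{dr}{r\log(e+1/r)}\le C\quad\mbox{for all }a>Cy(0).
\]
Since $y$ is bounded, this gives $y(t)\le Cy(0)^\vartheta$ for some $\vartheta>0$.

We also need two bounds for the vacancies. We test their equation with $\min\{L(D),j\}$, use $\int_0^1L(r)dr=1$, and let $j\to\infty$. We also apply \eqref{2.poin} to $(L(D)-L(\frac{1+m}2))_+$. The results are
\begin{equation}\label{3.L}
  \int_s^t\|\na L(D)\|_2^2\le2|\Omega|+\int_s^t\|\na V\|_2^2,\qquad
  \|L(D)\|_2\le C(1+\|\na L(D)\|_2).
\end{equation}

\subsection{A weighted $L^1$ inequality}

\begin{lemma}\label{lem.L1}
Let $0<s<t<T$, and let $\zeta\in L^2(s,t;H^1)\cap W^{1,1}(s,t;L^1(\Omega))$ satisfy $0\le\zeta\le\zeta_*$ for some constant $\zeta_*$. Then
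\begin{align}\label{3.L1}
  \int w\zeta\Big|_s^t&\le\int_s^t\!\!\int\Big(w\pa_t\zeta-\sum_i(\na W_i+z_iw_i\na V)\cdot\na\zeta\Big)\\
  &\quad+C\zeta_*\int_s^t\Big(Ny+\sum_i\int|\na\hat u_i||\na(V-\hat V)|\Big).\nonumber
\end{align}
\end{lemma}

\begin{proof}
We test the difference of the equations with $\phi=S_\delta'(u_i-\hat u_i)\zeta\in L^2(s,t;X_i)$, where $S_\delta(r)\to|r|$, and we split
\[
  F_i-\hat F_i=\big[\na(P_i(u_i)-P_i(\hat u_i))+z_i(u_i-\hat u_i)\na V\big]+z_i\hat u_i\na(V-\hat V).
\]
By Lemma \ref{lem.kato}, the time derivative and the bracket lead to the first line of \eqref{3.L1} as $\delta\to0$. For the remaining term, we write
\[
  \int\hat u_i\na(V-\hat V)\cdot\na\phi
  =\int\na(V-\hat V)\cdot\na(\hat u_i\phi)-\int\phi\na\hat u_i\cdot\na(V-\hat V).
\]
Here $V-\hat V=\lambda^{-2}\K(\rho-\hat\rho)$ and $|\rho-\hat\rho|\le w$. By \eqref{a.meas}, the first integral on the right is bounded by $C\zeta_*Ny$. This includes the case $i=3$, in which $\phi$ need not vanish on $\Gamma_D$.
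\end{proof}

\subsection{The case $d\le2$}

Here we have $N\le Ct^{-3/5}$, and $\|\phi\|_r\le C\sqrt r\|\phi\|_{H^1}$ for all $r\ge2$. Hence
\[
  \|\na\K f\|_2\le C\sqrt r\|f\|_1^{1-1/r}\|f\|_\infty^{1/r}.
\]
The choice $r=2\log(e+N/y)$ gives $\|\na(V-\hat V)\|_2\le C\Theta$. In the same way, $\|\na\hat V\|_2\le C\log(e+N)$. For small $t$, the test functions $\hat u_i-\bar u_i$ ($i=1,2$) and estimate \eqref{3.L} ($i=3$) yield
\[
  \int_t^{2t}\|\na\hat u_i\|_2^2\le C\big(1+\|\hat u_i(t)\|_2^2+tN(t)^2\log^2(e+N(t))\big)\le Ct^{-3/5},
\]
where we used $\|\hat u_i\|_2^2\le N\|\hat u_i\|_1$. Thus $\int_t^{2t}\|\na\hat u_i\|_2\le Ct^{1/5}$. Summing over dyadic intervals, we see that $k=N+\sum_i\|\na\hat u_i\|_2$ satisfies $\int_0^Tk\log(e+N)\le C$. Lemma \ref{lem.L1} with $\zeta=1$ gives \eqref{3.goal}.

\subsection{Construction of the weight}

From now on, let $d\ge3$ and $q>d/2$. Since $\gamma<3/5$, we can fix $\alpha\in(0,1/3]$ with $\gamma(5/3+\alpha)<1$. We define $\eta$ by
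\[
  \eta(0)=\eta'(0)=0,\qquad\eta''(s)=(1+s)^{-1-\alpha}.
\]
Then $\eta'$ is bounded, and $cs-C\le\eta(s|\bar s)\le C(1+s)$ for $s\ge0$ and $0\le\bar s\le M$. We set $U_i=\K u_i\ge0$ and
\[
  \mathcal E=\sum_{i=1}^2\big(\eta(u_i|\bar u_i)+\eta(\hat u_i|\bar u_i)\big)+\frac12(D^2+\hat D^2).
\]
Let $V_0$ and $\xi_0$ be the time-independent functions of Lemma \ref{lem.field}. In particular, $V=V_0+\lambda^{-2}\sum_iz_iU_i$. For constants $K_1,K_2,K_3,\kappa\ge1$, we define
\[
  \xi=\xi_0-\frac12\sum_{i=1}^3U_i^2+K_1\NN\mathcal E+K_2\NN(D+\hat D),\qquad
  \zeta=K_3-e^{-\kappa\xi},\qquad\omega=\kappa e^{-\kappa\xi}.
\]
By \eqref{2.all} and \eqref{a.Linf}, the functions $U_i$ and $\xi$ are bounded on the whole cylinder $\Omega\times(0,T)$. Once $K_1$, $K_2$, and $\kappa$ are fixed, we can therefore choose $K_3$ such that
\[
  1\le\zeta\le C,\qquad c\le\omega\le C.
\]
Note that $\na\zeta=\omega\na\xi$ and $\na\omega=-\kappa\omega\na\xi$. We abbreviate $f=\omega w$.

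\begin{lemma}\label{lem.space}
The constants can be chosen such that $U_3\le K_1$ and, for a.e.\ $t$,
\[
  -\sum_i\int(\na W_i+z_iw_i\na V)\cdot\na\zeta\le CN^{2/3}y+K_2\int f\big(L(D)+L(\hat D)\big).
\]
\end{lemma}

\begin{proof}
Let $0\le\phi\in H^1\cap L^\infty(\Omega)$. Since $U_i\phi\in H_D^1$,
\[
  -\frac12\int\na U_i^2\cdot\na\phi=\int(|\na U_i|^2-u_iU_i)\phi.
\]
We choose $K_1\ge\sup U_3$ so large that $\sum_iu_iU_i\le K_1\mathcal E+C$. We know that $\mathcal E_\Omega\le C$, $(D+\hat D)_\Omega\le2m$, and $|\na V_0|^2+\sum_i|\na U_i|^2\ge c_1|\na V|^2$ for some $c_1>0$. Together with \eqref{a.xi}, this gives
\[
  \int\na\xi\cdot\na\phi\ge\int\big(c_1|\na V|^2-C_1+K_2(D+\hat D-2m)\big)\phi,
\]
where $C_1$ does not depend on $K_2$. We choose $K_2$ such that $2(1-m)K_2\ge C_1$. Then
\[
  \int\na\xi\cdot\na\phi\ge\int\big(c_1|\na V|^2-K_2(2-D-\hat D)\big)\phi.
\]
We insert $\phi=\omega\min\{W_i,j\}$ and let $j\to\infty$:
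\[
  \int\na W_i\cdot\na\zeta\ge\int\omega W_i\big(c_1|\na V|^2+\kappa|\na\xi|^2-K_2(2-D-\hat D)\big).
\]
Since $W_i\ge cw_i$, we can fix $\kappa$ such that $W_i(c_1|\na V|^2+\kappa|\na\xi|^2)\ge w_i|\na V||\na\xi|$. This absorbs the drift, and we obtain
\[
  -\int(\na W_i+z_iw_i\na V)\cdot\na\zeta\le K_2\int\omega W_i(2-D-\hat D).
\]
For $i=1,2$, we have $W_i\le CN^{2/3}w_i$. For $i=3$, let $a\le b$ be the two numbers $1-D$ and $1-\hat D$. Then $w_3=b-a$, $W_3=\log(b/a)$, and
\[
  W_3(a+b)=w_3\log\frac ba+2a\log\frac ba\le w_3\big(L(D)+L(\hat D)\big)+2w_3.
\]
Summing over $i$ finishes the proof.
\end{proof}

\subsection{Time derivative of the weight}

The term $w\pa_t\zeta=f\pa_t\xi$ cancels the singular term in Lemma \ref{lem.space} and controls the gradients of the densities. Let $\psi=\NN f$. We consider only times with $y>0$, since all terms vanish otherwise. We have $cw\le f\le Cw\le CN$. Thus Lemmas \ref{lem.log} and \ref{lem.field} give
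\begin{equation}\label{3.psi}
  \int\psi\big(1+|\na V|^2+|\na\hat V|^2\big)+\int\frac{|\na\psi|^2+|\na\K\tilde f|^2}\psi\le C\Theta
  \quad\mbox{whenever }|\tilde f|\le Cw.
\end{equation}

\begin{lemma}\label{lem.time}
We have $\xi\in W^{1,1}_{\rm loc}(0,T;L^1(\Omega))$. With $k=N^{5/3+\alpha}+\|L(D)\|_1+\|L(\hat D)\|_1$, it holds for a.e.\ $t$ that
\[
  \int f\pa_t\xi\le-\frac cN\sum_i\int\psi|\na\hat u_i|^2-K_2\int f\big(L(D)+L(\hat D)\big)+Ck\Theta.
\]
\end{lemma}

\begin{proof}
Let $\varphi(u_i)$ be one of the functions $\eta(u_i|\bar u_i)$ with $i=1,2$, or $D^2/2$, or $D$. For $\phi\in H^1\cap L^\infty(\Omega)$, the product $\varphi'(u_i)\phi$ belongs to $X_i$, and
\[
  \frac d{dt}\int\varphi(u_i)\phi=-\int F_i\cdot\na(\varphi'(u_i)\phi).
\]
Thus $\pa_t\varphi(u_i)$ is, locally in time, the sum of an integrable function and an element of $L^2$ with values in $(H^1)'$. The symmetric operator $\NN$ maps both $L^1(\Omega)$ and $(H^1)'$ boundedly into $L^1(\Omega)$. Hence $\NN\varphi(u_i)\in W^{1,1}_{\rm loc}(0,T;L^1(\Omega))$. For a.e.\ $t$, its derivative can be paired with any bounded function, in particular with $f(t)$:
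\[
  \int f\pa_t\NN\varphi(u_i)=-\int F_i\cdot\na(\varphi'(u_i)\psi).
\]
Similarly, $\pa_tU_i=\K\pa_tu_i\in L^2_{\rm loc}(0,T;H_D^1)$. We estimate the contributions one by one.

\emph{Electrons and holes.} Let $\varphi(u_i)=\eta(u_i|\bar u_i)$. Then $\na(\varphi'(u_i)\psi)=\psi\eta''(u_i)\na u_i+r_i$, where $|r_i|\le C(\psi+|\na\psi|)$. Omitting the argument $u_i$, we obtain from Young's inequality
\[
  -F_i\cdot\na(\varphi'\psi)\le-\frac12P'\eta''\psi|\na u_i|^2+\frac{P'}{\eta''}\frac{|r_i|^2}\psi
  +\frac{u_i^2\eta''}{P'}\psi|\na V|^2+u_i|\na V||r_i|.
\]
By \eqref{1.P}, we have $P'\eta''\ge c/N$, $P'/\eta''\le CN^{5/3+\alpha}$, and $u_i^2\eta''/P'\le CN$. Therefore, by \eqref{3.psi},
\begin{equation}\label{3.t1}
  \int f\pa_t\NN\eta(u_i|\bar u_i)\le-\frac cN\int\psi|\na u_i|^2+Ck\Theta.
\end{equation}

\emph{Vacancies.} We use $D\na L(D)=\na(L(D)-D)$, $L'\ge1$, the equation for $\psi$, and \eqref{3.psi}:
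\begin{align}
  \int f\pa_t\NN\frac{D^2}2
  &\le-\int\psi|\na D|^2-\int(L(D)-D)(f-f_\Omega)+\int|\na V|(\psi|\na D|+|\na\psi|)\nonumber\\
  &\le-\frac12\int\psi|\na D|^2-\int fL(D)+Ck\Theta,\label{3.t2}\\
  \int f\pa_t\NN D
  &\le-\int L(D)(f-f_\Omega)+\int|\na V||\na\psi|\le-\int fL(D)+Ck\Theta.\label{3.t3}
\end{align}
Estimates \eqref{3.t1}--\eqref{3.t3} hold for $\hat u$ as well.

\emph{The potentials $U_i$.} The functions $fU_i$ and $P_i(u_i)$ are nonnegative. Hence \eqref{a.sign} and \eqref{3.psi} give
\[
  -\int fU_i\pa_tU_i=\int F_i\cdot\na\K(fU_i)\le\int fU_iP_i(u_i)+CN\Theta.
\]
For $i=1,2$, the last integral is at most $CN^{5/3}y$. For $i=3$, it is at most $K_1\int fL(D)$, which is cancelled by \eqref{3.t2} multiplied by $K_1$. Adding all contributions with their coefficients in $\xi$ proves the lemma.
\end{proof}

\subsection{End of the proof}

The weight $\zeta$ is admissible in Lemma \ref{lem.L1}. With the constant $c$ of Lemma \ref{lem.time}, Young's inequality and \eqref{3.psi} for $\tilde f=\rho-\hat\rho$ show that
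\[
  C\sum_i\int|\na\hat u_i||\na(V-\hat V)|\le\frac cN\sum_i\int\psi|\na\hat u_i|^2+CN\Theta.
\]
We insert this estimate and Lemmas \ref{lem.space} and \ref{lem.time} into \eqref{3.L1}. The gradient terms cancel, and so do the terms containing $fL(D)$ and $fL(\hat D)$. What remains is
\[
  \int w\zeta\Big|_s^t\le C\int_s^tk\Theta.
\]
By Lemma \ref{lem.field}, $\|\na V\|_2$ and $\|\na\hat V\|_2$ are bounded on $(0,T)$. Then \eqref{3.L} bounds $\|L(D)\|_1$ and $\|L(\hat D)\|_1$ in $L^2(0,T)$. Together with $\gamma(5/3+\alpha)<1$, this gives $\int_0^Tk\log(e+N)\le C$. Since $1\le\zeta\le C$, we have proved \eqref{3.goal} and hence Theorem \ref{thm.uni}.

\section{Proof of Theorem \ref{thm.fe}}\label{sec.fe}

Let $(u,V)$ be a finite-energy solution. Constants may now depend on this solution. By (D) and truncation, the Poisson equation holds for all test functions in $H_D^1\cap L^\infty(\Omega)$.

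\emph{Step 1: Gradient bounds.} For $k\ge M$, let $n_k=\min\{n,k\}$ and $p_k=\min\{p,k\}$. The formula for the fluxes shows that $\na n_k$ and $\na p_k$ are square integrable. We set $\pi_k=P(n_k)-P(p_k)$ and $\bar\pi=P(\bar n)-P(\bar p)$. Expanding the squares gives
\[
  \int\Big(\frac{|\na P(n_k)|^2}n+\frac{|\na P(p_k)|^2}p\Big)
  \le\int\Big(\frac{|F_1|^2}n+\frac{|F_2|^2}p\Big)+2\int\na\pi_k\cdot\na V.
\]
Since $\pi_k(p-n)\le0$ and $|\pi_k|\le C(1+n^{5/3}+p^{5/3})$,
\[
  \int\na\pi_k\cdot\na V=\int\na\bar\pi\cdot\na V+\lambda^{-2}\int(\pi_k-\bar\pi)(p-n+D-A)\le C.
\]
We use $P'(s)^2/s\ge c$ and let $k\to\infty$ to find that $n-\bar n,p-\bar p\in L^2(0,T;H_D^1)$. Furthermore, $|\na\min\{L(D),k\}|\le|F_3|+|\na V|$. By \eqref{2.poin}, this implies that $L(D)\in L^2(0,T;H^1)$.

\emph{Step 2: Chain rule.} Let $v=u_i$ and $F=F_i$ with $i\in\{1,2\}$, and let $\beta\in\B$. A subscript $\tau$ denotes the time average over $(t,t+\tau)$. For a.e.\ $t$, the equation $\pa_tv_\tau=\diver F_\tau$ holds for Lipschitz test functions in $H_D^1$, and $\pa_tv_\tau\in L^1(\Omega)$. By the Cauchy--Schwarz inequality,
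\[
  \frac{|F_\tau|^2}{1+v_\tau}\le\Big(\frac{|F|^2}{1+v}\Big)_\tau.
\]
Lemma \ref{lem.test} with $\varphi=(1+v_\tau)^{1/2}$ shows that $\beta'(v_\tau)$ is an admissible test function. Thus
\[
  \frac d{dt}\int\beta(v_\tau)=-\int\beta''(v_\tau)\na v_\tau\cdot F_\tau.
\]
Along a sequence $\tau\to0$, the last integrand converges a.e. It is dominated by the averages $C(|\na v|^2+|F|^2/(1+v))_\tau$, which converge in $L^1$. Hence $\frac d{dt}\int\beta(v)=-\int\beta''(v)\na v\cdot F$ in the sense of distributions. Since $\Psi_\beta(v)\in H_D^1\cap L^\infty(\Omega)$, we obtain \eqref{2.conv} as in the proof of Lemma \ref{lem.conv}.

By Lemma \ref{lem.smooth}, $n$ and $p$ are bounded away from $t=0$. The fluxes are then square integrable there, and the equations extend by density to all test functions in $X_i$. Thus $(u,V)$ has the properties of a weak solution for $t>0$.

\emph{Step 3: Initial data.} As $\na u$ is square integrable on $\Omega\times(0,T)$, there are times $s_j\to0$ such that $s_j\|\na u(s_j)\|_2^2\to0$. Let $\varrho_j$ be a standard mollifier of radius $\sqrt{s_j}$, and let $\Omega'\Subset\Omega$. For large $j$, the equation for $u_i$ gives
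\[
  \|u_i(s_j)-\varrho_j*u_i^I\|_{L^1(\Omega')}
  \le\sqrt{s_j}\|\na u_i(s_j)\|_1+\frac C{\sqrt{s_j}}\int_0^{s_j}\|F_i\|_1.
\]
The right-hand side tends to zero, because $F_i\in L^2(0,T;L^1(\Omega))$. The $L^{5/3}$ bound now shows that $u(s_j)\to u^I$ in $L^1(\Omega)$. Hence \eqref{2.trace} holds for $s=0$, and Lemma \ref{lem.trace} gives the continuity at $t=0$. Thus $(u,V)$ is a weak solution.

Finally, $n^I,p^I\in L^{5/3}(\Omega)$ by Fatou's lemma. Since $5/3>3/2$, Theorem \ref{thm.uni} applies if $d\le3$.

\section{Proof of Theorem \ref{thm.bound}}\label{sec.bound}

The upper bounds in (i) and (ii) follow from Lemma \ref{lem.smooth}, \eqref{2.Lq}, and \eqref{a.Linf}. If $q>\max\{1,d/2\}$, the solution coincides by Theorem \ref{thm.uni} with the one constructed in Section \ref{sec.lim}, so it satisfies \eqref{1.sep}. For general data, we apply \eqref{1.sep} with initial time $\tau/2$. At that time, the densities are bounded by \eqref{1.univ}, independently of $u^I$. This gives $D\le1-c(\tau)$ for $t\ge\tau$.

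It remains to prove (iii). Let $n^I=p^I=R\ge1$. Then $E^I\le CR^{5/3}$, and \eqref{1.E} and \eqref{2.Lq} imply that
\[
  \|\na V\|_2^2+\int(P(n)+P(p))\le CR^{5/3}\quad\mbox{for }t\le1.
\]
We fix $0\le\phi\in C_c^\infty(\Omega)$ with $\int\phi=1$. Adding the equations for $n$ and $p$ gives
\[
  \frac d{dt}\int(n+p)\phi=\int(P(n)+P(p))\Delta\phi+\int(\lambda^2\Delta V+D-A)\na V\cdot\na\phi.
\]
Since $V(t)\in H^2_{\rm loc}(\Omega)$ and $\Delta V\na V=\diver(\na V\otimes\na V)-\frac12\na|\na V|^2$, the right-hand side is at least $-CR^{5/3}$. Therefore $\|n(t)+p(t)\|_\infty\ge2R-CtR^{5/3}$. The choice $R=(Ct)^{-3/2}$ proves the first claim.

For the second claim, let $D^I=1$ on a ball $B$, and let $\phi=\chi^4$ with $0\ne\chi\in C_c^\infty(B)$. Then $|\Delta\phi|\le C\sqrt\phi$, and $Z(t)=\int(1-D(t))\phi$ vanishes at $t=0$. By \eqref{1.sep}, we have $|\log((1-D)/t)|\le C+((1-D)/t)^{1/2}$ for $t\le1$. Using $\int\Delta\phi=0$, we compute
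\[
  Z'=\int\log\frac{1-D}t\,\Delta\phi+\int D\na V\cdot\na\phi\le C+C\sqrt{Z/t}.
\]
Hence $Z^*=\sup_{(0,t)}Z$ satisfies $Z^*\le Ct+C\sqrt{tZ^*}$. We conclude that $Z(t)\le Ct$ and thus $\|D(t)\|_\infty\ge1-Ct$.

\begin{appendix}
\section{Potential estimates}\label{sec.pot}

For $f\in L^2(\Omega)$, we define $\K f\in H_D^1$ and $\NN_0f\in H^1$, the latter with mean value zero, by
\[
  \int\na\K f\cdot\na\phi=\int f\phi\quad(\phi\in H_D^1),\qquad
  \int\na\NN_0f\cdot\na\phi=\int(f-f_\Omega)\phi\quad(\phi\in H^1).
\]
Both operators are symmetric, and $\K$ preserves positivity.

Let $q>\max\{1,d/2\}$. We use two consequences of Stampacchia's truncation method \cite{Sta65}. They rely only on the Sobolev and Poincar\'e inequalities and hence hold under (A1). First, if a term $\int b\cdot\na\phi$ is added to the right-hand side of either problem, the solution $v$ satisfies
\begin{equation}\label{a.Linf}
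  \|v\|_\infty\le C(q)(\|f\|_q+\|b\|_\infty).
\end{equation}
By duality, this implies that
\begin{equation}\label{a.L1}
  \|\K f\|_{W^{1,1}(\Omega)}+\|\NN_0f\|_{W^{1,1}(\Omega)}\le C\|f\|_1.
\end{equation}
Second, if $a\ge0$ is a constant and $v\in H^1$ satisfies $\int\na v\cdot\na\phi\le a\int\phi$ for all $0\le\phi\in H^1$, then $v\le C(a+\|v\|_1)$.

Let $f\ge0$. The second fact, applied to $v=-\NN_0f$, gives $\NN_0f\ge-C_2\|f\|_1$. The function $\K f-\NN_0f-C_2\|f\|_1-f_\Omega\K1$ is nonpositive on $\Gamma_D$ and harmonic with respect to test functions in $H_D^1$. It is therefore nonpositive in $\Omega$. Consequently, we can fix $C_*$ such that the symmetric operator $\NN f:=\NN_0f+C_*\int f$ satisfies
\begin{equation}\label{a.comp}
  \NN f\ge\K f+\|f\|_1\quad\mbox{for }f\ge0.
\end{equation}

\begin{lemma}
Let $f\in L^2(\Omega)$ and $\phi\in H^1$. Then
\begin{align}
  \int\na\K f\cdot\na\phi&\le\int f\phi\quad\mbox{if }f,\phi\ge0,\label{a.sign}\\
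  \Big|\int\na\K f\cdot\na\phi\Big|&\le2\|f\|_1\|\phi\|_\infty.\label{a.meas}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{a.sign}, we may assume by truncation that $\phi$ is bounded. Let $U=\K f$ and $\chi_\delta=\min\{U/\delta,1\}$. The test function $\phi\chi_\delta\in H_D^1$ gives $\int\chi_\delta\na U\cdot\na\phi\le\int f\phi$. We let $\delta\to0$ and use that $\na U=0$ a.e.\ on $\{U=0\}$. Estimate \eqref{a.meas} follows by applying \eqref{a.sign} to the positive and negative parts of $f$ and to $\|\phi\|_\infty\pm\phi$.
\end{proof}

\begin{lemma}\label{lem.log}
Let $w\in L^\infty(\Omega)$, $|f|\le w$, $y=\|w\|_1>0$, and $\psi=\NN w$. Then, for $1<r<\infty$,
\[
  \int\frac{|\na\psi|^2+|\na\K f|^2}\psi\le C\int w\log\Big(e+\frac wy\Big)\le C(r)\|w\|_{r/(r-1)}.
\]
\end{lemma}

\begin{proof}
After splitting $f$, we may assume that $0\le f\le w$. By \eqref{a.comp}, $U=\K f$ satisfies $y\le U+y\le\psi$. We use the test function $\log(\psi/y)\ge0$ in the equation for $\psi$ and $\log(1+U/y)\in H_D^1$ in the equation for $U$. This gives
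\[
  \int\frac{|\na\psi|^2}\psi+\int\frac{|\na U|^2}{U+y}\le2\int w\log\Big(1+\frac\psi y\Big).
\]
By concavity of the logarithm, $w\log(1+\psi/y)\le w\log(1+w/y)+\psi$. Since $\int\psi=C_*|\Omega|y$, the first inequality follows. The second one follows from H\"older's inequality and $\log^r(e+s)\le C(r)(1+s)$.
\end{proof}

\begin{lemma}\label{lem.field}
Let $V\in\bar V+H_D^1$ solve the Poisson problem with right-hand side $\rho\in L^\infty(\Omega)$, where $\|\rho\|_q\le R$. Then $\|V\|_\infty+\|\na V\|_2\le C(q,R)$ and
\begin{equation}\label{a.field}
  \int|\na V|^2\NN w\le C(q,R)\|w\|_1\quad\mbox{for }0\le w\in L^\infty(\Omega).
\end{equation}
Moreover, if $V_0$ denotes the solution for $\rho=-A$, there exists $\xi_0\in H^1\cap L^\infty(\Omega)$ such that
\begin{equation}\label{a.xi}
  \int\na\xi_0\cdot\na\phi\ge\int(|\na V_0|^2-C)\phi\quad\mbox{for }0\le\phi\in H^1\cap L^\infty(\Omega).
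\end{equation}
\end{lemma}

\begin{proof}
By \eqref{a.Linf}, $v=V-\bar V$ is bounded. Let $\psi=\NN w$. The test function $v\psi$ gives
\[
  \int\psi\na V\cdot\na v=\lambda^{-2}\int\rho v\psi-\frac12\int v^2(w-w_\Omega)-\int v\na\bar V\cdot\na\psi.
\]
The right-hand side is at most $C\|w\|_1$, by $\int|\rho|\psi=\int w\NN|\rho|$, \eqref{a.Linf}, and \eqref{a.L1}. Since $2\na V\cdot\na v\ge|\na V|^2-|\na\bar V|^2$, we obtain \eqref{a.field}. The choice $w=1$ bounds $\|\na V\|_2$.

Let $f_j=\min\{|\na V_0|^2,j\}$. By symmetry and \eqref{a.field}, $0\le\NN f_j\le C$. Hence $\|\na\NN f_j\|_2^2\le\int f_j\NN f_j\le C$. Any weak limit $\xi_0$ of $\NN f_j$ in $H^1$ satisfies \eqref{a.xi}.
\end{proof}

\section{A lemma on admissible test functions}\label{sec.test}

The following result is a version, for mixed boundary conditions, of the density theorems for weighted Sobolev spaces in \cite{CaFr96,RoZh94}.

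\begin{lemma}\label{lem.test}
Let (A1) and (D) hold. Let $1\le\varphi\in H^1$, $F/\varphi\in L^2(\Omega)^d$, and $f\in L^1(\Omega)$. If $\int F\cdot\na\phi=\int f\phi$ for all Lipschitz functions $\phi\in H_D^1$, then this identity holds for all $\phi\in H_D^1\cap L^\infty(\Omega)$ with $\varphi\na\phi\in L^2(\Omega)^d$.
\end{lemma}

\begin{proof}
We extend $\varphi$ to a nonnegative function in $H^1(\R^d)$. Let $\varphi_\delta$ be its convolution with the probability density proportional to $e^{-|x|/\delta}$. Then $\varphi_\delta$ is Lipschitz continuous, $\varphi_\delta\to\varphi$ in $H^1$, and
\[
  |\na\varphi_\delta|\le\varphi_\delta/\delta,\qquad\|\varphi-\varphi_\delta\|_2\le C\delta.
\]
Let $\chi_k(s)=\chi(s/k)$, where $\chi\in C_c^\infty(\R)$ equals one on $[0,1]$. Since $|s\chi_k'(s)|\le C$,
\[
  \varphi|\na\chi_k(\varphi_\delta)|\le C|\na\varphi_\delta|+C|\varphi-\varphi_\delta|/\delta.
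\]
Thus $\varphi\na\chi_k(\varphi_\delta)$ is bounded in $L^2(\Omega)$. Along a sequence $\delta\to0$, it converges a.e., and hence weakly, to $\varphi\na\chi_k(\varphi)$.

By (D) and truncation, there are uniformly bounded Lipschitz functions $\phi_j\in H_D^1$ with $\phi_j\to\phi$ in $H^1$ and a.e. We use the test function $\phi_j\chi_k(\varphi_\delta)$ and let first $\delta\to0$ and then $j\to\infty$. The second limit is justified because $F\chi_k(\varphi)\in L^2(\Omega)^d$ and $F\cdot\na\chi_k(\varphi)\in L^1(\Omega)$. We obtain
\[
  \int\chi_k(\varphi)F\cdot\na\phi+\int\phi F\cdot\na\chi_k(\varphi)=\int f\phi\chi_k(\varphi).
\]
The second integrand is bounded by $C|F/\varphi||\na\varphi|\mathrm{1}_{\{\varphi\ge k\}}$, and $F\cdot\na\phi\in L^1(\Omega)$. The limit $k\to\infty$ finishes the proof.
\end{proof}
\end{appendix}

\end{document}
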